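\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mat}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

\title{On Large Trace Zero Matrices over Rings of Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

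\begin{abstract}
Over a commutative ring, a trace $0$ matrix need not be a commutator, even when the ring is finite. We show that over any Artinian ring, and over the coordinate ring of any affine curve over a field, every sufficiently large trace $0$ matrix is a commutator. The curve may be singular and non-reduced. This answers a question of Suwama for these rings. More generally, the result holds for every $\Q$-algebra and every ring of positive characteristic whose ideals need a bounded number of generators. Among Noetherian rings of these two kinds, that condition is necessary and sufficient for the result to hold over all finite algebras. In mixed characteristic we prove the result under a congruence condition on the matrix.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring. A matrix $A\in\Mat_n(R)$ is a \emph{commutator} if $A=[X,Y]:=XY-YX$ for some $X,Y\in\Mat_n(R)$. This forces $\tr(A)=0$, and it is an old problem to decide for which $R$ and $n$ the trace is the only obstruction.

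It is the only obstruction for all $n$ over fields, by Shoda \cite{Shoda} and Albert and Muckenhoupt \cite{AM}, over $\Z$, by Laffey and Reams \cite{LR}, and over principal ideal rings, by Stasinski \cite{Sta16,Sta18}. Suwama \cite{Suwama} added B\'ezout domains with algebraically closed quotient field. For $n=2$, the same holds over Dedekind domains by Lissner \cite{Lis65}, and \cite[Section 6]{Suwama} gives further examples.

In the other direction, Lissner \cite{Lis61}, Mesyan \cite{Mesyan} and Suwama \cite{Suwama} constructed trace $0$ non-commutators. Their obstructions are already visible in Artinian quotients of $R$. For instance, if $k$ is a field, then $k[x_1,\dots,x_r]/(x_1,\dots,x_r)^2$ has a trace $0$ non-commutator of every size $2\le n\le\frac{r+1}{2}$ \cite[Corollary 3.4]{Suwama}. So over singular rings, the most one can expect in general is a statement about large matrices. Suwama asked \cite[Question 3.11]{Suwama} whether, over a Noetherian ring of bounded embedding dimension, all trace $0$ matrices beyond some size are commutators. We know of no published positive answer for a ring that is not a principal ideal ring. We prove the following.

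\begin{theorem*}[Theorem \ref{thm:examples}]
Let $R$ be an Artinian ring, a finitely generated algebra of dimension at most $1$ over a field, or a Noetherian local ring of dimension $1$ containing a field. Then there exists $n_0$ such that for all $n\ge n_0$, every trace $0$ matrix in $\Mat_n(R)$ is a commutator.
\end{theorem*}

Dimension at most $1$ is not enough on its own, since \cite[Theorem 5.2]{Suwama} gives a Noetherian domain of dimension $1$ with trace $0$ non-commutators of every size $n\ge2$. What the rings above share is finite rank in the sense of Cohen \cite{Cohen}: $R$ has \emph{rank at most $r$} if every ideal is generated by $r$ elements.

To state our main theorem, let $\fs(A)$ be the smallest ideal modulo which $A$ is a scalar matrix, and let $e(A)$ be the additive order of that scalar in $R/\fs(A)$. If $A$ has trace $0$, then $e(A)$ divides $n$.

\begin{theorem*}[Theorem \ref{thm:main}]
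Let $R$ be a ring of rank at most $r$ and let $A\in\Mat_n(R)$ have trace $0$. If $n\ge(6r)^{25}e(A)^5$, then $A$ is a commutator.
\end{theorem*}

Over a $\Q$-algebra we always have $e(A)=1$, and in positive characteristic $e(A)$ divides the characteristic. In both cases the theorem applies to all large trace $0$ matrices. The bound is polynomial in $r$, and the example above shows that it cannot be smaller than linear. For these rings we also have a converse.

\begin{theorem*}[Theorem \ref{thm:char}]
Let $R$ be a Noetherian ring that is a $\Q$-algebra or has positive characteristic. Then $R$ has finite rank if and only if, over each finite $R$-algebra, all sufficiently large trace $0$ matrices are commutators.
\end{theorem*}

In mixed characteristic our answer is incomplete. Over an order in a number field, the main theorem covers every large trace $0$ matrix with a zero diagonal entry, but not a matrix congruent to the identity modulo $n$. We also do not settle Suwama's question for regular rings of dimension $2$.

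The proofs in \cite{LR,Sta16,Sta18} rest on a criterion for $A$ to be a commutator with a given regular matrix $X$. We instead cut $A$ into diagonal blocks and treat each block separately. Section \ref{sec:families} gives two families of matrices that are commutators over every ring. Section \ref{sec:gluing} shows that in dimension at most $1$, commutators in the diagonal blocks can be glued, whatever the other blocks are. Section \ref{sec:corners} finds large scalar blocks in any matrix over a ring of finite rank. We combine these results in Section \ref{sec:main} and prove the converse in Section \ref{sec:char}.

Throughout, rings and algebras are commutative with identity. The eigenvalues of a matrix modulo a maximal ideal $\fm$ are taken in an algebraic closure of $R/\fm$.

\section{Two Families of Commutators}\label{sec:families}
In this section $R$ is an arbitrary ring. Recall that a matrix $(a_{ij})$ is \emph{upper Hessenberg} if $a_{ij}=0$ whenever $i>j+1$.

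The matrices $P$ and $Q$ in the next proof define a classical indecomposable representation of the Kronecker quiver. Over a field, the linear system \eqref{eq:kronecker} is solvable because this representation has only scalar endomorphisms (compare \cite[Section 3]{CB}). We solve it explicitly, since we need to control the eigenvalues of $X$.

\begin{lemma}\label{lem:blocks}
Let $d\ge1$ and $1\le a<k$. Let $A=A_1\oplus\dots\oplus A_k$ have trace $0$, where $A_i$ has size $d$ for $i\le a$ and size $d+1$ for $i>a$. Then $A=[X,Y]$, where $X$ has the following properties for every maximal ideal $\fm$.
\begin{enumerate}
\item If all $A_i$ are upper triangular modulo $\fm$, then $X$ is nilpotent modulo $\fm$.
\item If all $A_i$ are upper Hessenberg modulo $\fm$, then the eigenvalues of $X^k$ modulo $\fm$ lie in $R/\fm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=(f_{ij}):=A_1+\dots+A_a$ and $G=(g_{ij}):=A_{a+1}+\dots+A_k$. Consider the $(d+1)\times d$ matrices $P:=\binom{I_d}{0}$ and $Q:=\binom{0}{I_d}$. We first find $d\times(d+1)$ matrices $U$ and $V$ with
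\begin{equation}\label{eq:kronecker}
UQ-VP=F,\qquad PV-QU=G.
\end{equation}
Put $z_{ij}:=f_{ij}+g_{ij}$, where entries with indices out of range are $0$. For $1\le i\le d$ and $0\le j\le d$, define
\[
u_{i,j+1}:=\begin{cases}
\sum_{l\le0}z_{i+l,j+l}&\text{if }j\ge i,\\
-\sum_{l\ge1}z_{i+l,j+l}&\text{if }j<i,
\end{cases}
\]
and put $u_{0,j}:=0$. Then $u_{i,j+1}-u_{i-1,j}=z_{ij}$ for $1\le i,j\le d$. Also $u_{d,j}=-g_{d+1,j}$ for $1\le j\le d+1$, where the case $j=d+1$ uses $\tr(F)+\tr(G)=0$.

Since $(QU)_{ij}=u_{i-1,j}$, the last row of $G+QU$ vanishes. Let $V$ consist of its first $d$ rows. Then $PV=G+QU$, and
\[(UQ-VP)_{ij}=u_{i,j+1}-g_{ij}-u_{i-1,j}=f_{ij}.\]
This proves \eqref{eq:kronecker}.

Let $M_i$ be the free module on which $A_i$ acts, with indices taken modulo $k$. Define $X$ by maps $X_i\colon M_i\to M_{i+1}$, where $X_a:=P$, $X_k:=U$, and the other $X_i$ are identity matrices. Define $Y$ by maps $Y_i\colon M_{i+1}\to M_i$, where $Y_a:=V$, $Y_k:=Q$, and
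\[
Y_i:=\begin{cases}
UQ-(A_1+\dots+A_i)&\text{if }1\le i<a,\\
PV-(A_{a+1}+\dots+A_i)&\text{if }a<i<k.
\end{cases}
\]
Then $[X,Y]$ is block diagonal. Its $i$-th block is $X_{i-1}Y_{i-1}-Y_iX_i$, which equals $A_i$ by \eqref{eq:kronecker}.

Finally, $X^k$ is block diagonal with blocks $UP$ and $PU$, and these two matrices have the same non-zero eigenvalues modulo $\fm$. The entry $(UP)_{ij}=u_{ij}$ only involves the $z_{i'j'}$ with $j'-i'=j-i-1$. So modulo $\fm$, the matrix $UP$ is strictly upper triangular in case (1) and upper triangular in case (2).
\end{proof}

\begin{example}
If $A\in\Mat_n(R)$ has trace $0$, then $A\oplus0_{n+1}$ is a commutator, over any ring $R$.
\end{example}

The second family turns a commutator into an arbitrarily large one, which differs from a scalar matrix in only a few columns.

\begin{lemma}\label{lem:inflate}
Let $e\ge1$ be an integer, let $c\in R$, and let $B,T,Y\in\Mat_\mu(R)$ satisfy $ecI+B=[T,Y]$. Let $h\in R[\lambda]$ be monic of degree $L\ge1$. Put $\ell:=eL$ and write $\lambda^{e-1}h'(\lambda^e)=\sum_{i<\ell}g_i\lambda^i$. Then
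\[
H:=cI+\begin{pmatrix}0&\cdots&0&g_0B\\ \vdots&&\vdots&\vdots\\0&\cdots&0&g_{\ell-1}B\end{pmatrix}\in\Mat_{\mu\ell}(R)
\]
is a commutator $[X,Z]$ with $h(X^e)=T\oplus\dots\oplus T$.
\end{lemma}
\begin{proof}
Let $f(\lambda):=h(\lambda^e)$ and $g(\lambda):=\sum g_i\lambda^i$, so that $f'=eg$. Identify $R^{\mu\ell}$ with the vectors in $R[\lambda]^\mu$ of degree less than $\ell$. These form a set of representatives for $R[\lambda]^\mu/(f(\lambda)I-T)R[\lambda]^\mu$. Let $X$ be multiplication by $\lambda$ on this quotient. Then $f(X)=T\oplus\dots\oplus T$, and
\[X(\lambda^{\ell-1}v)=(\lambda^\ell-f)v+Tv\qquad(v\in R^\mu).\]

Let $\partial$ be differentiation with respect to $\lambda$ on the representatives, and let $\tilde Y$ apply $Y$ to each coefficient. On $\lambda^iv$ with $i<\ell-1$, we have $[\partial,X]=I$ and $[X,\tilde Y]=0$. In the top degree,
\[
[\partial,X](\lambda^{\ell-1}v)=\lambda^{\ell-1}v-f'v,\qquad [X,\tilde Y](\lambda^{\ell-1}v)=[T,Y]v.
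\]
Take $Z:=g(X)\tilde Y-c\partial$, so that $[X,Z]=g(X)[X,\tilde Y]+c[\partial,X]$. This acts as $c$ on $\lambda^iv$ for $i<\ell-1$. Since $\deg g<\ell$, it sends $\lambda^{\ell-1}v$ to
\[c\lambda^{\ell-1}v+g(\lambda)([T,Y]-ecI)v=c\lambda^{\ell-1}v+g(\lambda)Bv.\]
Hence $[X,Z]=H$.
\end{proof}

\section{Gluing Commutators}\label{sec:gluing}
Suppose the diagonal blocks of a matrix are commutators $[X_1,Y_1]$ and $[X_2,Y_2]$. If the characteristic polynomials of $X_1$ and $X_2$ have unit resultant, then the whole matrix is a commutator with $X_1\oplus X_2$. This standard idea also underlies Suwama's treatment of hollow matrices \cite[Theorem 2.14]{Suwama}. Over a ring that is not semilocal, a unit resultant is hard to arrange. We show that in dimension at most $1$, it is enough to separate the eigenvalues over the small residue fields.

\begin{prop}\label{prop:glue}
Let $R$ be a Noetherian ring of dimension at most $1$. Let $\Sigma$ be a finite set of maximal ideals that contains every $\fm$ with $\#(R/\fm)\le n^2$. Let
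\[A=\begin{pmatrix}[X_1,Y_1]&A_{12}\\A_{21}&[X_2,Y_2]\end{pmatrix}\]
have size at most $n$. Suppose that $X_1$ and $X_2$ have no common eigenvalue modulo any $\fm\in\Sigma$. Then $A=[X,Y]$, with $X\equiv X_1\oplus X_2$ modulo every $\fm\in\Sigma$.
\end{prop}
\begin{proof}
For $a\in R$, let $\rho(a)$ be the resultant of the characteristic polynomials of $X_1$ and $X_2+aI$. Up to sign, this is a monic polynomial in $a$ of degree less than $n^2$, and $\rho(0)\notin\fm$ for $\fm\in\Sigma$. So the Chinese remainder theorem gives the following.
\begin{itemize}
\item[$(*)$] For any finite set $\Sigma'$ of maximal ideals, there is an $a\in R$ that lies in every $\fm\in\Sigma$ and satisfies $\rho(a)\notin\fm$ for every $\fm\in\Sigma'$.
\end{itemize}
Apply $(*)$ to a set containing a maximal ideal above each associated prime of $R$. We obtain $a$ such that $\rho:=\rho(a)$ is not a zero divisor. As $\dim R\le1$, only finitely many maximal ideals contain $\rho$. Applying $(*)$ to these, we obtain $a'$ such that $\rho(a')$ is a unit modulo $\rho$.

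Let $X_0:=X_1\oplus(X_2+aI)$ and $\Pi:=0\oplus I$. On each of the two off-diagonal blocks, the linear map $[X_0,-]$ has determinant $\pm\rho$. So there is a matrix $Z$ with zero diagonal blocks such that
\[[X_0,Z]=\rho\begin{pmatrix}0&A_{12}\\A_{21}&0\end{pmatrix}.\]
Define
\[W:=\Pi+\rho Z+\rho^2(Y_1\oplus Y_2),\qquad X:=X_0+(a'-a)W.\]
Then $[X,W]=[X_0,W]=\rho^2A$, and $X\equiv X_1\oplus X_2$ modulo every $\fm\in\Sigma$. It remains to show that $W$ is congruent modulo $\rho^2$ to a polynomial in $X$.

Since $\Pi Z+Z\Pi=Z$, we have $W^2\equiv W\pmod{\rho^2}$. Modulo $\rho$, we have $X\equiv X_1\oplus(X_2+a'I)$, and the characteristic polynomials of these two blocks generate the unit ideal of $(R/\rho)[\lambda]$. By the Cayley--Hamilton theorem, there is therefore an $E\in R[X]$ with $E\equiv\Pi\equiv W\pmod\rho$.

Put $D:=E-W$. Modulo $\rho^2$, we have $D^2\equiv0$, and $D$ commutes with $W$ because $X$ does. Thus
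\[3E^2-2E^3\equiv3W^2-2W^3+6(W-W^2)D\equiv W\pmod{\rho^2}.\]
Write $W-(3E^2-2E^3)=\rho^2Y$. Then $\rho^2[X,Y]=[X,W]=\rho^2A$. Since $\rho$ is not a zero divisor, $[X,Y]=A$.
\end{proof}

\section{Corners of Matrices over Rings of Finite Rank}\label{sec:corners}
In this section and in the proof of the main theorem, $R$ has rank at most $r$, and we fix the constants
\[s:=2r,\qquad u:=(s+1)(2s+1),\qquad m:=(2s+1)u.\]
We begin with some standard facts. Part (4) is a weak form of the results in \cite{EE}.

\begin{lemma}\label{lem:rank}
The following hold.
\begin{enumerate}
\item $\dim R\le1$.
\item For each $q$, only finitely many maximal ideals have a residue field with $q$ elements.
\item If $\Sigma$ is a finite set of maximal ideals, then $\SL_N(R)\to\prod_{\fm\in\Sigma}\SL_N(R/\fm)$ is surjective.
\item For every $v\in R^N$, there is a $g\in\SL_N(R)$ such that all coordinates of $gv$ after the first $s$ are $0$.
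\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because the Hilbert function $\dim_{R/\fm}\fm^i/\fm^{i+1}$ is bounded for every $\fm$. For (2), the ideals in question contain the ideal $J$ generated by all $x^q-x$ with $x\in R$. Every prime of $R/J$ is maximal, so $R/J$ is Artinian. For (3), the groups $\SL_N(R/\fm)$ are generated by elementary matrices, and the Chinese remainder theorem applies.

For (4), assume $N>2r$ and let $\fa:=(v_1,\dots,v_N)$. Choose a maximal ideal above each minimal prime. Each $\fa/\fm\fa$ has dimension at most $r$, so by (3) we may assume that $v_1,\dots,v_r$ span $\fa/\fm\fa$ for each chosen $\fm$. By Nakayama's lemma, $M:=\fa/(v_1,\dots,v_r)$ vanishes at the minimal primes. By (1), it is then supported at finitely many maximal ideals. Applying (3) to these ideals and the last $N-r$ coordinates, we may assume that $v_{r+1},\dots,v_{2r}$ generate $M$. Then $\fa=(v_1,\dots,v_{2r})$, and elementary operations clear the other coordinates.
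\end{proof}

\begin{definition}
We say that $A$ \emph{has diagonal blocks} $B_1,\dots,B_k$ if $A$ is similar over $R$ to a block matrix whose diagonal blocks are exactly $B_1,\dots,B_k$. Each $B_i$ is then called a \emph{corner} of $A$.
\end{definition}

We may reorder diagonal blocks, merge them, replace one by a similar matrix, or replace one by its own diagonal blocks. In particular, a corner of a corner is a corner.

The ideal $\fs(A)$ is generated by the $a_{ij}$ and the $a_{ii}-a_{jj}$ with $i\ne j$. Both $\fs(A)$ and $e(A)$ are invariant under similarity. Modulo $\fs(A)$, every corner of $A$ is congruent to the same scalar as $A$. Hence:
\begin{equation}\label{eq:inherit}
\begin{gathered}
\text{if $C$ is a corner of $A'$, $A'$ is a corner of $A$, and $\fs(C)=\fs(A)$,}\\
\text{then $\fs(A')=\fs(A)$ and $e(A')=e(A)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:decouple}
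Let $A=\begin{pmatrix}B&*\\ *&D\end{pmatrix}$, where $B$ has size $b$ and $D$ has size at least $2sb$. After conjugating by a matrix $I_b\oplus g$, we may assume that the lower left block vanishes outside its first $2sb$ rows and the upper right block vanishes outside its first $2sb$ columns.
\end{lemma}
\begin{proof}
Treat the $b$ columns of the lower left block, and then the $b$ rows of the upper right block, one at a time. At the $i$-th step, apply Lemma \ref{lem:rank}(4), or its transpose, to the coordinates after the first $s(i-1)$. The vectors already treated vanish in these coordinates, so they are unchanged.
\end{proof}

The next lemma is a substitute for the normal form of Laffey and Reams \cite{LR,Sta16}, in which one off-diagonal entry generates $\fs(A)$.

\begin{lemma}\label{lem:pivot}
Every matrix of size $N>u$ is similar to a block matrix
\[\begin{pmatrix}B&*&0\\ *&*&*\\0&*&D\end{pmatrix},\]
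where $B=(b_{ij})$ has size $s+1$, $D$ has size $N-u$, and $D\equiv b_{11}I$ modulo the ideal $J:=(b_{12},\dots,b_{1,s+1})$.
\end{lemma}
\begin{proof}
Since $R$ is Noetherian, we can choose $A=(a_{ij})$ in the given similarity class so that the ideal $J:=(a_{12},\dots,a_{1N})$ is maximal under inclusion among such choices. Conjugation by $1\oplus g$ does not change $J$, so by Lemma \ref{lem:rank}(4) we may assume that $a_{1j}=0$ for $j>s+1$. Apply Lemma \ref{lem:decouple} to the top left block of size $s+1$. This gives the stated shape and leaves the first row unchanged.

Now fix $i>u$. Conjugate $A$ by adding row $i$ to row $1$ and then subtracting column $1$ from column $i$. The off-diagonal entries of the new first row include
\[b_{12},\dots,b_{1,s+1},\qquad a_{ii}-b_{11},\qquad a_{ij}\quad(j>u,\ j\ne i).\]
The ideal of the new first row thus contains $J$, and so equals $J$ by maximality. Hence $D\equiv b_{11}I\pmod J$.
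\end{proof}

\begin{lemma}\label{lem:scalar}
Let $t\ge1$. Every matrix of size $N>u(t-1)$ has a scalar corner of size $t$.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=1$ being clear. For $t\ge2$, Lemma \ref{lem:pivot} gives a corner $B\oplus D$, and by induction $D$ has a corner $cI_{t-1}$. Since $D\equiv b_{11}I\pmod J$, we can write $c=b_{11}+\sum_{j\ge2}b_{1j}x_j$. Let $g$ be the identity matrix with its first column replaced by $(1,x_2,\dots,x_{s+1})^{\mathsf T}$. Then $(g^{-1}Bg)_{11}=c$, so $B\oplus D$ has the corner $cI_t$.
\end{proof}

\begin{prop}\label{prop:core}
Let $t\ge1$ and let $A$ have size $N\ge u(m+t)$. Then $A$ has a corner $C\oplus cI_t$, where $C$ has size $m$ and $\fs(C)=\fs(A)$.
\end{prop}
\begin{proof}
Put $A$ in the form of Lemma \ref{lem:pivot}, and then apply Lemma \ref{lem:decouple} to the top left block of size $u$. This replaces $D$ by a similar matrix, so we still have $D\equiv b_{11}I\pmod J$.

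Let $C$ be the top left block of size $m=u+2su$. Each entry of $A-b_{11}I$ outside this block is either $0$ or an entry of $D-b_{11}I$, and so lies in $J\subset\fs(C)$. Thus $\fs(A)=\fs(C)$.

Applying Lemma \ref{lem:decouple} to $C$ gives a corner $C\oplus D'$, where $D'$ has size $N-(2s+1)m\ge ut$. Now apply Lemma \ref{lem:scalar} to $D'$.
\end{proof}

A scalar corner usually has non-zero trace. We will correct its trace by conjugating part of $C$ into it, as follows.

\begin{lemma}\label{lem:share}
Let $C$ have size $m$, let $\Phi$ be an $m\times t$ matrix, and let $\Psi$ be a $t\times m$ matrix. Then $cI_t+\Psi(C-cI)\Phi$ is a corner of $C\oplus cI_t$.
\end{lemma}
\begin{proof}
The matrix $g:=\begin{pmatrix}I&-\Phi\\\Psi&I-\Psi\Phi\end{pmatrix}$ has inverse $\begin{pmatrix}I-\Phi\Psi&\Phi\\-\Psi&I\end{pmatrix}$. The lower right block of $g((C-cI)\oplus0)g^{-1}$ is therefore $\Psi(C-cI)\Phi$.
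\end{proof}

\section{Large Trace Zero Matrices}\label{sec:main}
Fix an integer $e\ge1$, and put
\[\mu:=2m+1,\qquad\nu:=2u\mu e.\]
We first split off a large corner that is a commutator, without changing $e(A)$ on the remaining block. The matrix $A$ need not have trace $0$ in this step.

\begin{prop}\label{prop:extract}
Let $\Sigma$ be a finite set of maximal ideals, and let $h\in R[\lambda]$ be monic of degree $L\ge1$. Let $A$ have size at least $\nu L$, with $e(A)=e$. Then $A$ has diagonal blocks $H$ and $A'$ such that
\begin{enumerate}
\item $H$ has size $\mu eL$, and $H=[X,Z]$ with $h(X^e)$ nilpotent modulo every $\fm\in\Sigma$;
\item $e(A')=e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t:=\mu eL+m$. Then $u(m+t)\le\nu L$, so Proposition \ref{prop:core} gives a corner $C\oplus cI_t$ with $\fs(C)=\fs(A)=:\fa$. The entries of $C_0:=C-cI$ generate $\fa$. We have $ec\in\fa$ by the definition of $e(A)$, and so $x:=-\mu ec$ lies in $\fa$.

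We claim that there is a $\Theta\in\Mat_m(R)$ such that $\tr(C_0\Theta)=x$ and the matrix $C_0\Theta$ has rank at most $1$ modulo every $\fm\in\Sigma$. Since $x\in\fa$, there is a $\Theta_0$ with $\tr(C_0\Theta_0)=x$. Let $\Sigma_1$ be the set of $\fm\in\Sigma$ modulo which $C_0$ is non-zero. By the Chinese remainder theorem, there is a $\Theta_1$ such that, modulo each $\fm\in\Sigma_1$, the matrix $\Theta_1$ has a single non-zero entry and $y:=\tr(C_0\Theta_1)\equiv1$. Then
\[\Theta:=x\Theta_1+(1-y)\Theta_0\]
has the required properties.

Over a field, a matrix of rank at most $1$ is conjugate under $\SL_m$ to an upper triangular matrix. So by Lemma \ref{lem:rank}(3), there is a $w\in\SL_m(R)$ such that $B_1:=wC_0\Theta w^{-1}$ is upper triangular modulo every $\fm\in\Sigma$. Let $B:=B_1\oplus0_{m+1}$. The matrix
\[ecI_\mu+B=(ecI_m+B_1)\oplus ecI_{m+1}\]
has trace $\mu ec+x=0$. By Lemma \ref{lem:blocks}(1), it equals $[T,Y]$ with $T$ nilpotent modulo every $\fm\in\Sigma$. Lemma \ref{lem:inflate} now gives a matrix $H$ satisfying (1).

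Since $B=\binom{w}{0}C_0\begin{pmatrix}\Theta w^{-1}&0\end{pmatrix}$, the formula for $H$ shows that $H=cI+\Psi_1C_0\Phi_1$ for suitable $\Psi_1$ and $\Phi_1$. Apply Lemma \ref{lem:share} with $\Psi:=\binom{\Psi_1}{I_m}$ and $\Phi:=\begin{pmatrix}\Phi_1&I_m\end{pmatrix}$. It shows that $A$ has a corner whose diagonal blocks are $H$ and $cI+C_0=C$. So $A$ has diagonal blocks $H$ and $A'$, where $C$ is a corner of $A'$. Now (2) follows from \eqref{eq:inherit}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be a ring of rank at most $r$ and let $A\in\Mat_n(R)$ have trace $0$. If $n\ge(6r)^{25}e(A)^5$, then $A$ is a commutator.
\end{theorem}
\begin{proof}
Take $e:=e(A)$. As $s\ge2$, we have $u\le\frac{15}{4}s^2$ and $\mu\le19s^3$. So $\nu\le(6r)^5e$, and hence $n\ge\nu^5$. Put
\[d:=(2s+1)\nu^2,\qquad t:=d(d+1)+1.\]
Since $(2s+1)^2\le\mu$, we have $2ud^2\le\nu^5$. Let $\Sigma$ be the set of maximal ideals with $\#(R/\fm)\le n^2$. It is finite by Lemma \ref{lem:rank}(2).

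\emph{Step 1: reserving a scalar block.} We have $u(m+t)\le2ud^2\le n$. By Proposition \ref{prop:core} and \eqref{eq:inherit}, $A$ has diagonal blocks $cI_t$ and $A_1$ with $e(A_1)=e$.

\emph{Step 2: splitting off commutators.} Suppose that $A_i$ has been defined, that $e(A_i)=e$, and that its size $N_i$ is at least $\nu^2$. Put $L_i:=\lfloor N_i/\nu\rfloor\ge\nu$. Choose a monic $h_i\in R[\lambda]$ of degree $L_i$ that is \emph{primitive} modulo every $\fm\in\Sigma$. This means that if $q=\#(R/\fm)$, then $h_i$ reduces to the minimal polynomial of a generator of $\mathbb F_{q^{L_i}}^\times$. Such an $h_i$ exists by the Chinese remainder theorem.

By Proposition \ref{prop:extract}, $A_i$ has diagonal blocks $H_i=[X_i,Y_i]$ and $A_{i+1}$, where $h_i(X_i^e)$ is nilpotent modulo every $\fm\in\Sigma$ and $e(A_{i+1})=e$. Since $N_{i+1}=N_i-\mu eL_i\le N_i-\nu$, the degrees $L_i$ strictly decrease. The process stops with diagonal blocks
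\[cI_t,\ H_1,\ \dots,\ H_p,\ A_{p+1}\]
of $A$, where $A_{p+1}$ has size $b<\nu^2$.

\emph{Step 3: the remaining block.} Merge $A_{p+1}$ and $cI_t$ into one diagonal block $H_0$, of size $N_0:=b+t\le2d^2\le\nu^5$. Since $A$ and $H_1,\dots,H_p$ have trace $0$, so does $H_0$.

Apply Lemma \ref{lem:decouple} to the block $A_{p+1}$ of $H_0$. The conjugation leaves $cI_t$ unchanged, and $(2s+1)b\le d$. So $H_0$ is similar to $B\oplus cI_{N_0-d}$ for some $B$ of size $d$. Over a field, every matrix is conjugate under $\SL_d$ to an upper Hessenberg matrix: take the rational canonical form, and conjugate further by a diagonal matrix to adjust the determinant of the change of basis. By Lemma \ref{lem:rank}(3), we may therefore assume that $B$ is upper Hessenberg modulo every $\fm\in\Sigma$.

Choose $1\le a'\le d$ with $a'\equiv N_0\pmod d$. Since $N_0>d(d+1)$, we have $N_0=ad+a'(d+1)$ for some $a\ge1$. So Lemma \ref{lem:blocks}(2) applies with $k:=a+a'\le\nu^5$. It gives $H_0=[X_0,Y_0]$, where the eigenvalues of $X_0^k$ modulo each $\fm\in\Sigma$ lie in $R/\fm$.

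\emph{Step 4: gluing.} Fix $\fm\in\Sigma$, let $q:=\#(R/\fm)$, and let $\xi$ be an eigenvalue of $X_i$ modulo $\fm$. If $i\ge1$, then $\xi^e$ is a root of $h_i$, so it has multiplicative order $q^{L_i}-1$. These orders are distinct for distinct $i$. If $i=0$, then $\xi^e$ is $0$ or has order at most $k(q-1)$. This is smaller than each $q^{L_j}-1$, because
\[\frac{q^{L_j}-1}{q-1}\ge2^\nu-1>\nu^5\ge k.\]
Hence no two of $X_0,\dots,X_p$ have a common eigenvalue modulo any $\fm\in\Sigma$.

Now apply Proposition \ref{prop:glue} $p$ times. After the $i$-th application, the block obtained by merging $H_0,\dots,H_i$ is a commutator $[X,Y]$ with $X\equiv X_0\oplus\dots\oplus X_i$ modulo every $\fm\in\Sigma$. So the hypothesis holds for the next application. At the end, a matrix similar to $A$ is a commutator, and hence so is $A$.
\end{proof}

Recall that $e(A)$ divides $n$ when $\tr(A)=0$. It also divides the characteristic of $R$, and it equals $1$ if $n$ is a unit modulo $\fs(A)$ or if $A$ has a zero diagonal entry. This gives the following.

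\begin{corollary}\label{cor:cases}
Let $R$ have rank at most $r$, and let $A\in\Mat_n(R)$ have trace $0$. Then $A$ is a commutator in each of the following cases.
\begin{enumerate}
\item $R$ is a $\Q$-algebra and $n\ge(6r)^{25}$.
\item $R$ has characteristic $\kappa>0$ and $n\ge(6r)^{25}\kappa^5$.
\item $n\ge(6r)^{25}$, and $A$ is non-scalar modulo every maximal ideal containing $n$.
\item $n\ge(6r)^{25}$, and $A$ has a zero diagonal entry.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:examples}
Let $R$ be an Artinian ring, a finitely generated algebra of dimension at most $1$ over a field, or a Noetherian local ring of dimension $1$ containing a field. Then there exists $n_0$ such that for all $n\ge n_0$, every trace $0$ matrix in $\Mat_n(R)$ is a commutator.
\end{theorem}
\begin{proof}
An Artinian ring is a finite product of local ones, and we may treat the factors separately. Each factor is a $\Q$-algebra or has positive characteristic, and its rank is at most its length.

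A finitely generated $k$-algebra of dimension at most $1$ is a finite module over $k$ or $k[x]$, by Noether normalisation. If this module has $g$ generators, then every submodule is generated by $g$ elements, so the ring has rank at most $g$.

Finally, every Noetherian local ring of dimension $1$ has finite rank \cite[Chapter 3]{Sally}. In all three cases, Corollary \ref{cor:cases}(1) or (2) applies.
\end{proof}

\begin{example}
Let $R$ be an order in a number field of degree $r$. Its ideals are generated by $r$ elements over $\Z$, so $R$ has rank at most $r$. If $A\in\Mat_n(R)$ has trace $0$ and $n\ge(6r)^{25}$, then $A\oplus(0)\in\Mat_{n+1}(R)$ is a commutator, by Corollary \ref{cor:cases}(4).
\end{example}

\begin{example}
Let $R$ be a Noetherian local ring of dimension $1$ and residue characteristic $p>0$, and let $r$ bound its rank. If $A\in\Mat_n(R)$ has trace $0$, then $e(A)$ divides the largest power $p^j$ of $p$ dividing $n$. So every such $A$ is a commutator when $n\ge(6r)^{25}p^{5j}$. This covers all $n$ outside a set of density $0$, even in mixed characteristic.
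\end{example}

\section{A Characterisation of Finite Rank}\label{sec:char}
We now show that the hypothesis of finite rank is forced once we ask for a result that passes to finite algebras. The necessity is a short variant of the trace argument used in \cite{Lis61}, \cite{Mesyan} and \cite[Theorem 3.3]{Suwama}.

\begin{theorem}\label{thm:char}
Let $R$ be a Noetherian ring that is a $\Q$-algebra or has positive characteristic. The following are equivalent.
\begin{enumerate}
\item $R$ has finite rank.
\item For every $R$-algebra $S$ that is finitely generated as an $R$-module, all sufficiently large trace $0$ matrices over $S$ are commutators.
\item For some $n\ge2$, every trace $0$ matrix in $\Mat_n(R[\epsilon]/(\epsilon^2))$ is a commutator.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R$ has rank at most $r$ and $S$ has $g$ generators as an $R$-module, then $S$ has rank at most $gr$. So (1) implies (2) by Corollary \ref{cor:cases}. Clearly (2) implies (3).

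Assume (3), and put $S:=R[\epsilon]/(\epsilon^2)$. Suppose that for some maximal ideal $\fm$, an ideal of $R_\fm$ needs at least $n^2-2$ generators. Choose $f_1,\dots,f_{n^2-2}\in\fm$ whose images are part of a minimal generating set of that ideal. Let $\fn:=\fm+R\epsilon$.

Consider a relation $\alpha\epsilon+\sum\beta_if_i=0$ over $S$. Reducing modulo $\epsilon$ shows that all $\beta_i$ lie in $\fn$. Comparing coefficients of $\epsilon$ then shows that $\alpha\in\fn$.

Let $A$ be a trace $0$ matrix whose entries other than $a_{nn}$ are $\epsilon,f_1,\dots,f_{n^2-2}$. By (3), $A=[X,Y]$, and after subtracting scalar matrices we may assume $x_{nn}=y_{nn}=0$. The equations $\tr(XA)=0$ and $\tr(YA)=0$ are relations of the above kind, so $X,Y\in\Mat_n(\fn)$. This gives $\epsilon\in\fn^2=\fm^2+\fm\epsilon$, which is false.

Hence every ideal of every $R_\fm$ is generated by $n^2-3$ elements. The proofs of parts (1) and (4) of Lemma \ref{lem:rank} use only such a local bound and the Noetherian property. They show that $R$ has rank at most $2(n^2-3)$.
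\end{proof}

\begin{remark}
For a finitely generated algebra over a field, these conditions say exactly that the dimension is at most $1$. In particular, condition (3) fails for $R=k[x,y]$. So a bound on the embedding dimension, as in \cite[Question 3.11]{Suwama}, cannot replace finite rank in Corollary \ref{cor:cases}.
\end{remark}

The invariant $e(A)$ cannot be removed from our method. If $A$ has a proper corner of size $b$ and trace $0$, then $e(A)$ divides $b$. So when $e(A)=n$, the matrix cannot be cut into smaller commutators at all. We are left with the following questions.

\begin{question}
Is there a bound $n_0(r)$ such that, over every ring of rank at most $r$, all trace $0$ matrices of size at least $n_0(r)$ are commutators? Can it be taken linear in $r$?
\end{question}

\begin{question}[{\cite[Section 3]{Suwama}}]
Is every sufficiently large trace $0$ matrix over a regular local ring of dimension $2$ a commutator?
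\end{question}

\end{document}
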